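# EXACT WIDTH AND RELAXATION TIME OF A DRIVEN REACTION FRONT

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider the reaction $A+B\to\emptyset$ on a lattice of $L$ sites, with the two species injected at opposite ends at rate $\delta$ and driven towards each other under exclusion. For every reaction rate $\lambda\ge1$ we prove that the front localises exactly at $\delta=1/2$. For $\delta>1/2$ it converges to an Ornstein–Uhlenbeck process, the reaction zone is Gaussian with variance $\sqrt\pi L^{3/2}/32$, and the front reaches the centre from a boundary in time $L^2\ln L/12$, to leading order. The dynamic exponent is therefore $2$, and not the value $9/4$ inferred from simulations. We also resolve the transition itself. In a window $1/2-\delta\asymp(\ln L/L)^{1/2}$ the width exponent rises continuously from $3/4$ to $1$, after which the zone becomes uniform on an interval that grows to fill the lattice.

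**Key words:** Reaction front, localisation, asymmetric exclusion process, dynamic exponent.

## 1. Introduction

When the reactants in $A+B\to\emptyset$ are supplied from opposite sides, reactions take place in a zone between two single-species domains. For diffusing reactants the size of this zone is understood both in mean-field theory [1] and in one dimension [2].

Richardson and Evans [3] added exclusion and opposed driving. Approximating each domain by an open totally asymmetric simple exclusion process (TASEP), they predicted a localised phase for $\delta>1/2$, $\lambda>1$. Their simulations in this phase suggested a steady state width $L^\gamma$ with $\gamma=3/4$ and a relaxation time $L^z$ with $z=9/4$. Neither exponent was derived.

The closest later work we know is that of Schweers, Locher, Schütz and Maass [4] on walls between coexisting extremal current phases. They report a width $L^{3/4}f(t/L^{9/4})$, describe it by an Ornstein–Uhlenbeck process with long-range anticorrelated noise, and propose $9/4$ as a new dynamic exponent.

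Here we derive the large $L$ behaviour of the model of [3] from its microscopic rules, for all $\lambda\ge1$. This range contains the whole of the predicted localised phase. We confirm $\gamma=3/4$ and find the amplitude. We also show that the limiting noise is white and that $z=2$.

Several ingredients are known. Treating a wall as a random walker is the idea of domain wall theory [5], and Kafri *et al.* [6] used finite size corrections to the current to describe competing domains. The steady state of the open TASEP is taken from [7]. Its current variance was found in [8] and conjectured in a compact form in [9]; the Appendix derives the case we need. The new step is to bound the reacting system between pairs of *independent* TASEPs, with errors smaller than the fluctuations of the front.

## 2. Definition of the Model

Site $i\in\{1,\dots,L\}$ has $\eta_i=1,0,-1$ when it holds an $A$, nothing, or a $B$. The moves $A0\to0A$ and $0B\to B0$ have rate $1$, and $AB\to00$ has rate $\lambda$. An $A$ enters an empty site $1$, and a $B$ an empty site $L$, at rate $\delta$. A particle that reaches the far end leaves at rate $1$.

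We consider segregated states, with every $A$ to the left of every $B$. The steady state is unique, since the lattice full of $A$s can be reached from any state.

The rates $\lambda\in[1,\infty]$ and $\delta\in[\delta_0,1]$ may depend on $L$, with $\delta_0>0$ fixed. The proofs take $\lambda$ finite. They are uniform in $\lambda$, so the case $\lambda=\infty$ follows by letting $\lambda\to\infty$ at fixed $L$.

Put $\rho=\min(\delta,1/2)$ and $j=\rho(1-\rho)$. We locate the front by
$$X=\frac L2+\frac1{2\rho}\sum_i\eta_i .$$
Proposition 4 will show that, after a transient, reactions occur within $O(L^{0.68})$ of $X$. Let $R$ be the position of a typical reaction in the steady state, and $w_\infty$ its standard deviation. Up to $O(1)$, this is the width measured in [3].

**Heights and coupling.** Define heights on the bonds $0,\dots,L$ by $h(i-1)-h(i)=\eta_i$, letting each move raise the height of its bond by one. Segregation means that $h$ is first non-increasing and then non-decreasing.

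Give each bond a unit rate Poisson clock whose rings carry independent uniform marks in $[0,1]$. At a ring:

- a bulk bond $x$ moves if $\eta_x>\eta_{x+1}$;
- bond $0$ moves if $\eta_1=-1$, or if $\eta_1=0$ and the mark is below $\delta$;
- bond $L$ follows the mirror rule.

Further clocks of rate $\lambda-1$ act only on $AB$ pairs.

Each rule at bond $x$ is non-decreasing in $\eta_x$ and non-increasing in $\eta_{x+1}$, as in a misanthrope process [10]. Hence common clocks preserve both the order $h\le h'$ and the order $\eta\le\eta'$: wherever the two copies agree, a move of one that would break the order is also made by the other. This is where $\lambda\ge1$ is used.

An *$A$-process* $(\xi,g)$ of size $N$ is the TASEP on sites $1,\dots,N$ with entry rate $\delta$ and exit rate $1$, run with the same clocks. Here $\xi$ is its configuration and $g$ its height. A *$B$-process* is its mirror image at the right end.

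**Lemma 1.** *While site $N+1$ holds no $A$ (always, if $N=L$), each of the relations $h\ge g$ on $[0,N]$ and $\eta\le\xi$ on $[1,N]$ is preserved. If $N<L$, the reversed relations are preserved while site $N+1$ holds no $B$.*

*Proof.* The rules differ only at bond $N$. There the $A$-process uses the bulk rule with $\eta_{N+1}$ replaced by $0$, so monotonicity applies as before. If $N=L$, the reacting system has the same exit rule together with an additional move. ∎

## 3. The Phase Diagram

All limits are for $L\to\infty$ with $\lambda\ge1$, and $\mathcal B$ is a standard Brownian motion. Set
$$(\theta,\Gamma)=\Big(3,\frac{3\sqrt\pi}{16}\Big)\ \text{ for }\delta>\tfrac12,\qquad(\theta,\Gamma)=\Big(1,\frac{\sqrt\pi}{4}\Big)\ \text{ for }\delta=\tfrac12 .$$

**Theorem 1 (localised phase).** *Fix $\delta\in[1/2,1]$.*

*(a) In the steady state, $L^{-3/4}(X_{tL^2}-L/2)$ converges in law to the stationary solution of*
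$$dU=-\theta U\,dt+\sqrt\Gamma\,d\mathcal B. \tag{1}$$

*(b) $(R-L/2)/w_\infty$ converges to a standard Gaussian, and*
$$w_\infty^2\sim\frac{\sqrt\pi}{32}L^{3/2}\quad(\delta>\tfrac12),\qquad w_\infty^2\sim\frac{\sqrt\pi}{8}L^{3/2}\quad(\delta=\tfrac12).$$

*(c) Start from the lattice full of $A$s, and let $\tau$ be the first time a $B$ enters a site $i\le L/2$. Then $\tau/(L^2\ln L)\to1/(4\theta)$ in probability and in mean.*

**Theorem 2 (delocalisation).** *Let $\delta=1/2-\varepsilon$ with $\varepsilon\sqrt L\to\infty$, and suppose that*
$$-\frac{L\ln(1-4\varepsilon^2)}{\ln L}\to\kappa\in[0,\infty].$$

*(a) If $\kappa<1$, then $(R-L/2)/w_\infty$ converges to a standard Gaussian, and*
$$w_\infty^2\sim\sqrt{\pi/2}\;L^{3/2}(1-4\varepsilon^2)^{-L/2}. \tag{2}$$
*In the steady state, with time in units of $2w_\infty^2/\varepsilon$, the process $(X-L/2)/w_\infty$ converges to (1) with $(\theta,\Gamma)=(1,2)$. Thus $\gamma=(3+\kappa)/4$ and $z=2+\kappa/2$.*

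*(b) If $\kappa\ge1$, then $R/L$ converges to the uniform law on $[\frac1{2\kappa},1-\frac1{2\kappa}]$, a point mass when $\kappa=1$. Hence $w_\infty/L\to(1-1/\kappa)/\sqrt{12}$. For $\kappa>1$, with time in units of $2\delta L^2/[(1-\delta)(1-2\delta)]$, the steady state process $X/L$ converges to standard Brownian motion up to its exit from any closed interval in the interior of this range.*

A fixed $\delta<1/2$ has $\kappa=\infty$, so the reaction zone is uniform on the whole lattice. The phase boundary is therefore exactly $\delta=1/2$.

**Conventions.** We put
$$r=L^{0.68},\qquad t_1=L^{4/3},\qquad t_0=L^{1.34},\qquad\omega=L^{-0.03}.$$
An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(L^{-p})$ for every $p$. Such statements refer to times up to a fixed power of $L$, and polynomially many of them may be imposed together. Our variables have polynomially bounded moments, so the exceptional events are negligible in expectations. We omit integer parts.

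## 4. A Single Domain

In this section the $A$-process has size $N\le L$ and any entry rate $\alpha\in[\delta_0/2,1]$, and $\rho$, $j$ are computed from $\alpha$.

**Steady state.** Put $a=(1-\alpha)/\alpha$. By [7], the steady state weight of $\xi$ is $\langle W|\prod_i(\xi_iD+(1-\xi_i)E)|1\rangle$, where
$$D|n\rangle=|n\rangle+|n-1\rangle,\quad E|n\rangle=|n\rangle+|n+1\rangle,\quad|0\rangle=0,\quad\langle W|n\rangle=a^{n-1}\ \ (n\ge1).$$
If $Z_N$ is the total weight, the current is $J_N=Z_{N-1}/Z_N$.

Expand the product into paths of $n$. For $\alpha\le1/2$, distribute $a^{n-1}$ over the steps and multiply each step by $j$. The steady state becomes a Bernoulli($\alpha$) sequence, conditioned on an accompanying walk from $1$ avoiding $0$ for $N$ steps. The walk has steps $+1,0,-1$ with probabilities $(1-\alpha)^2,2j,\alpha^2$.

Its survival probability is $P_N\ge cN^{-1/2}$. It first hits $0$ at step $N$ with probability $p_N=\alpha^2j^{N-1}C_N$, where $C_N$ is the Catalan number. Therefore
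$$Z_N=j^{-N}P_N,\qquad J_N-j=j\,p_N/P_N. \tag{3}$$

For $\alpha>1/2$, each weight is at most $2^N$ and $Z_N\ge C_{N+1}$. In both cases the steady state has density $O(N^{3/2})$ with respect to Bernoulli($\rho$) measure. By Hoeffding's inequality it is w.o.p. *flat*, meaning that
$$|g(x)-g(0)+\rho x|\le\sqrt L\ln L\quad\text{for all }x.$$
The total jump rate is at most $L+1$, so a stationary process is w.o.p. flat at all times.

We also have
$$j\le J_N\le j+C/N. \tag{4}$$
For $\alpha\le1/2$ this follows from (3). For larger $\alpha$ it follows because $J_N$ increases with $\alpha$, by the height order, and equals $(N+2)/(4N+2)$ at $\alpha=1$.

**Fluctuations.** The next lemma is in the spirit of work on the Kardar–Parisi–Zhang (KPZ) equation in finite volume [11].

**Lemma 2.** *A stationary $A$-process has a martingale $M$ with $M_0=0$ and $\langle M_t^2\rangle=\Delta_Nt$, where $\Delta_N\le1$. For any given $T$, w.o.p.,*
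$$g_t(x)=g_0(0)-\rho x+J_Nt+M_t+O(\sqrt L\ln L)\quad\text{for all }x,t, \tag{5}$$
$$\sup_{t\le T}|M_t|\le(\sqrt{\Delta_NT}+\sqrt L)\ln^4L. \tag{6}$$

*Proof.* For two height functions let $H=\min_x[g(x)+g^*(x)+x]$. A move of either function at $x$ raises $H$ exactly when $x$ is the unique minimiser. In that case both configurations have a particle at $x$ and a hole at $x+1$, whenever these sites exist, so the move is allowed in both. The generator thus has the same effect on $H$ whether it acts on $g$ or on $g^*$.

Let $\Phi(g)$ be the average of $H$ over a stationary $\xi^*$, with $g^*(N)=-N$. It follows that the generator sends $\Phi$ to the constant $J_N$. Hence
$$M_t=\Phi(g_t)-\Phi(g_0)-J_Nt$$
is a martingale with stationary increments. The function $\Phi$ is monotone and satisfies $\Phi(g+c)=\Phi(g)+c$. With flatness this gives (5). It also shows that the jumps of $M$ lie in $[0,1]$, so $\Delta_N\le J_N\le1$.

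Now start from any flat state and couple to a stationary copy. W.o.p. the two heights differ initially, and hence always, by $O(\sqrt L\ln L)$. So do their martingales. By Doob's inequality, $|M|$ exceeds $2\sqrt{\Delta_NT}+C\sqrt L\ln L$ before time $T$ with probability at most $1/2$. Applying the strong Markov property $\ln^2L$ times gives (6). ∎

In particular, $M$ changes by $o(r)$ on every time interval of length $t_0$, w.o.p.

The Appendix gives the following asymptotics for $N\asymp L$. For fixed $\alpha=\delta\ge1/2$,
$$J_N=\frac14+\frac\theta{8N}+O(N^{-2}),\qquad\Delta_N\sim\frac\Gamma{\sqrt{8N}}. \tag{7}$$
For $\alpha=\delta$ as in Theorem 2,
$$J_N-j\sim\frac{j^2(1-4\varepsilon^2)^N}{2\sqrt\pi\,\varepsilon N^{3/2}},\qquad\Delta_N\sim2\varepsilon j. \tag{8}$$

**Lemma 3.** *For $\alpha=\delta$ and any initial state, w.o.p. $g_t(x)=g_t(0)-\rho x+O(r)$ for all $x$ and all $t\ge t_1$.*

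*Proof.* By the particle order it suffices to treat the empty and full initial states. Each is ordered with a stationary copy, and the number of sites where they differ never increases. Suppose this number is at most $d$, with $r\le d\le N$. We show that it is at most $d/2$ after a further time $O(L^2/d)$. Repeated halving then takes time $O(L^2/r)=o(t_1)$.

Put $\nu=\rho d/(8N)$, so that $\nu^2\gg1/N$. By comparison with the stationary copy, $g$ has slope $-\rho$ and speed $J_N$, up to a height error $O(d)$. Choose a further stationary TASEP $g'$, run with the same clocks, as follows.

| Initial state | Entry and exit rates of $g'$ | Position of $g'$ | Contact bond |
|---|---|---|---|
| empty | $(\rho-\nu,\,1)$ | above $g$ | $0$ |
| full, $\rho+\nu\le1/2$ | $(\rho+\nu,\,1)$ | below $g$ | $0$ |
| full, $\rho+\nu>1/2$ | $(1,\,\rho-\nu)$ | above $g$ | $N$ |

The initial gap can be taken $O(d)$. Lemma 2 covers the last row by particle–hole symmetry, and there $g'$ has density $1-\rho+\nu<\rho+3\nu$.

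By (4), the gap closes at speed at least $\nu^2/2$. The order must therefore break within time $O(d/\nu^2)=O(L^2/d)$. It can break only at the contact bond, at a moment when $g=g'$ there.

Just before this, the particle number $g(0)-g(N)$ is at least that of $g'$ in the first row, and at most that of $g'$ in the other two. By flatness, at most $3\nu N+2\sqrt L\ln L\le d/2$ discrepancies remain. ∎

## 5. The Shape of the Profile

**Proposition 4.** *From any segregated initial state, w.o.p., for all $s\ge t_0$, $t\in[s,s+L]$ and $x$,*
$$h_t(x)=h_s(0)-\rho X_s+\rho|x-X_s|+j(t-s)+O(r), \tag{9}$$
*and $X_s$ lies within $O(r)$ of $[0,L]$.*

A $B$ at site $i$ forces a minimiser of $h$ to the left of $i$, and an $A$ forces one to the right. So (9) places all $A$s to the left of $X+O(r)$ and all $B$s to the right of $X-O(r)$. In the steady state, (9) holds from time $0$.

*Proof.* Write $\hat h_t=h_t-jt$ and $\mu_t=\min\hat h_t$, and let
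$$V_t(x)=\max\{\hat h_t(0)-\rho x,\ \hat h_t(L)-\rho(L-x)\},\qquad0\le x\le L.$$
The two lines cross at $X_t$. The following five facts and their mirror images hold w.o.p., for all $s\le t\le s+t_0$.

*(F1) For $t\ge t_1$, $|h_t(x)-h_t(x')|\le\rho|x-x'|+O(r)$.*

Indeed, $\eta$ is dominated by the $A$-process of size $L$ started full, and Lemma 3 applies. The mirror argument gives the other sign. This also proves the claim on the range of $X_s$.

*(F2) For $s\ge t_1$, $\hat h_t\ge V_s-O(r)$.*

By (F1), a stationary $A$-process of size $L$ fits below $h_s$ with $g_s(0)=h_s(0)-O(r)$. Now use Lemmas 1 and 2, and likewise for $B$.

*(F3) $\hat h_t(0)\le\max\{\hat h_s(0),\sup_{[s,t]}\mu\}+O(r)$.*

When site $r+1$ holds a $B$, we have $\hat h(0)\le\mu+r$. At the last such time, or at $s$ if there is none, place a stationary $A$-process of size $r$ above $h$, at a cost $O(r)$. It stays above $h$, and $(J_r-j)t_0=o(r)$ by (4).

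*(F4) If sites $1,\dots,N+1$ hold no $B$ during $[t-t_1-1,t]$, then $h_t(N)\le h_t(0)-\rho N+O(r)$.*

Here $\eta$ dominates the $A$-process of size $N$ started empty at the first integer time of the interval, and Lemma 3 applies.

*(F5) If $q-p\ge r$ and $0\le u\le(q-p)/4$, then $\mu_{t+u}\le\max\{\hat h_t(p),\hat h_t(q)\}-ju$.*

Let $H=\max\{h_t(p),h_t(q)\}$. The bonds of $[p,q]$ with height at most $H$ form an interval, which at time $t$ is all of $[p,q]$. Until it is a single bond, it loses only endpoints, and only at rings of their unit rate clocks. W.o.p. no $k\ge r/3$ consecutive bonds ring in succession within time $k/2$. So the interval is still non-empty at time $t+u$.

We now show that the bottom of $h$ approaches the bottom of $V$. Fix $s_0\ge t_1$. For $k\le\ln^2L$ put
$$s_k=s_0+2kt_1,\qquad\bar\mu_k=\sup_{s_k\le t\le s_0+t_0}\mu_t,\qquad G_k=\bar\mu_k-\min V_{s_k}.$$

Let $H_0=\max\{\hat h_{s_0}(0),\hat h_{s_0}(L)\}$, and use (F5) on $[0,L]$. It gives $\mu_t\le H_0$ up to time $s_0+L/4$. With (F3), it gives $\mu_t\le\max(H_0,\bar\mu_0)-jL/4+O(r)$ afterwards. Hence $\bar\mu_0\le H_0$, and so $G_0\le L$.

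Suppose $G_k\ge r$, and let $[p,q]=\{x:V_{s_k}(x)\le\bar\mu_k\}$. Its length is at least $\min(L,2G_k)$. By (F2), after time $s_k$ every minimiser of $h$ is within $O(r)$ of $[p,q]$. So no $B$ lies to the left of $p-O(r)$.

Since $\hat h_{s_k}(0)\le\bar\mu_k+\rho p$, facts (F3) and (F4) give
$$\hat h_t(p)\le\bar\mu_k+O(r)\qquad\text{for }t\ge s_k+t_1+1.$$
When $p=O(r)$, (F3) alone suffices. The same bound holds at $q$. Then (F5) gives $\bar\mu_{k+1}\le\bar\mu_k-j(q-p)/4+O(r)$, while (F2) gives $V_{s_{k+1}}\ge V_{s_k}-O(r)$. Therefore
$$G_{k+1}\le G_k-c\min(L,G_k)+O(r).$$
This also holds when $G_k<r$, since $\bar\mu_{k+1}\le\bar\mu_k$. Thus $G_k=O(r)$ at $k=\ln^2L$.

Take $s=s_k$ for this $k$; every $s\ge t_0$ arises in this way. For $t\in[s,s+L]$ we have $\mu_t\le\min V_s+O(r)$. By (F2), the minimisers of $h_t$ and $V_s$ are then $O(r)$ apart. Now (F1) gives $\hat h_t\le V_s+O(r)$, which with (F2) is (9). ∎

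## 6. Localisation of the Front

**Equation of Motion.** Cut the lattice at site $n+1$. Run a stationary $A$-process of size $n$ on the left and a stationary $B$-process of size $L-1-n$ on the right, both with fresh initial states. They use disjoint clocks, so they are independent of each other and of the past. Define
$$v(n)=\frac{J_n-J_{L-1-n}}{2\rho},\qquad\sigma^2(n)=\frac{\Delta_n+\Delta_{L-1-n}}{4\rho^2},\qquad M^n=\frac{M^A-M^B}{2\rho}.$$
Then $\langle(M^n_t)^2\rangle=\sigma^2(n)t$ exactly.

In Lemmas 5–7 we measure time from a moment after which (9) holds. Suppose $X\le n-Cr$ during $[s,t)$, with $C$ large. Then site $n+1$ holds no $A$. By (9), at time $s$ we can shift the $A$-process below $h$ and the $B$-process above $h$, with gaps $O(r)$. Lemma 1 keeps them there. Since $X=L/2+(h(0)-h(L))/(2\rho)$, equation (5) gives
$$X_t-X_s\ge v(n)(t-s)+M^n_t-M^n_s-O(r). \tag{10}$$
By symmetry, the reversed inequality, with $+O(r)$, holds if $X\ge n+Cr$ during $[s,t)$.

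Below, $\ell\in[L^{0.74},L]$ is a length scale and $K=\ell L^{-0.01}$. Note that $r=o(\omega\ell)$.

**Lemma 5.** *Let $\sigma^2(n)T=O(\omega\ell^2)$ and $|\beta|T=O(\omega\ell)$, and put $Y_t=\beta t+M^n_t$. Then w.o.p. $\sup_{t\le T}|Y_t|=o(K)$ and, for $t\le T$,*
$$X_t\ge\min(X_0,n-K)+Y_t-Cr\qquad\text{if }\beta\le v(n),$$
$$X_t\le\max(X_0,n+K)+Y_t+Cr\qquad\text{if }\beta\ge v(n).$$

*Proof.* The bound on $Y$ follows from (6). If $X$ stays below $n-Cr$ up to time $t$, apply (10) from time $0$. Otherwise apply it from the last time $X$ is above that level, which gives $X_t\ge n-o(K)$. The second inequality is symmetric. ∎

**Lemma 6.** *If $\sigma^2(n)\ge1/L$ and $v(n)\ge\sigma^2(n)/\ell$, then $\langle(n-X)_+^3\rangle=O(\ell^3)$ in the steady state.*

*Proof.* Take $\beta=\sigma^2(n)/\ell$ and $T=\omega\ell^2/\sigma^2(n)$. The variable $\zeta=(Y_T-Cr)/\ell$ is independent of $X_0$ and is $o(1)$ w.o.p. It satisfies $\langle\zeta\rangle\sim\langle\zeta^2\rangle\sim\omega$.

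Put $u_t=(n-\ell-X_t)/\ell$. By Lemma 5, w.o.p.,
$$(u_T)_+^4\le(u_0-\zeta)_+^4\le(u_0)_+^4-4(u_0)_+^3\zeta+6\big((u_0)_++1\big)^2\zeta^2 .$$
Stationarity gives $4\langle u_+^3\rangle\le(6+o(1))\langle(u_++1)^2\rangle$, so $\langle u_+^3\rangle$ is bounded. ∎

**Lemma 7.** *Let $S\le L^3$, $\theta\ge0$ and $\Gamma>0$. Suppose that*
$$Sv(n)/\ell\to-\theta u,\qquad S\sigma^2(n)/\ell^2\to\Gamma$$
*for $n=L/2+u\ell$, locally uniformly for $u$ in an open interval $I$. Put $U_t=(X_{St}-L/2)/\ell$. If $U_0$ converges in law, then $U$ converges to the solution of (1), up to its exit from any compact subinterval of $I$.*

*Proof.* Use steps of duration $T=\omega S$. At the start of a step make fresh cuts at $n_\pm=X\pm2K$. By Lemma 5, $U$ varies by $o(1)$ during the step, and its increment lies w.o.p. between
$$\zeta_+=\frac{v(n_+)T+M_T^{n_+}-Cr}{\ell}\quad\text{and}\quad\zeta_-=\frac{v(n_-)T+M_T^{n_-}+Cr}{\ell}. \tag{11}$$
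Both bounds have conditional mean $-\theta U\omega+o(\omega)$. Their difference is w.o.p. non-negative, so it is $o(\omega)$ in mean absolute value.

The increment is therefore $-\theta U\omega+M_T^{n_+}/\ell$, plus an error whose sum over $O(1/\omega)$ steps vanishes in mean. The terms $M_T^{n_+}/\ell$ are martingale differences, of size $o(1)$ w.o.p. and conditional variance $\Gamma\omega(1+o(1))$. By the martingale invariance principle [12], their partial sums converge to $\sqrt\Gamma\mathcal B$. The solution of the linear equation (1) depends continuously on the noise, which proves the lemma. ∎

**Steady State Width.** We first prove the steady state statements with $X$ in place of $R$.

*Theorem 1(a,b).* By (7), for $|u|\le L/3$,
$$v(L/2+u)=-\frac{\theta u}{L^2-4u^2}+O(L^{-2}),\qquad\sigma^2(L/2+u)\asymp L^{-1/2}, \tag{12}$$
and $\sigma^2\sim\Gamma L^{-1/2}$ when $u=o(L)$.

Apply Lemma 6 with $n=L/2-L^{3/4}$ and $\ell=CL^{3/4}$. With reflection symmetry, it bounds the third absolute moment of $(X-L/2)/L^{3/4}$. Next apply Lemma 7 with $\ell=L^{3/4}$, $S=L^2$ and $I=\mathbb R$. Every subsequential limit is a stationary solution of (1), and so has a Gaussian marginal of variance $\Gamma/(2\theta)$. The third moment bound gives convergence of the variance.

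*Theorem 2(a).* Here $\varepsilon=L^{-1/2+o(1)}$. Let $w^2$ be the right side of (2), so that $w=L^{(3+\kappa)/4+o(1)}$ and $\varepsilon^2w\to0$. From (3),
$$\frac{J_{N+1}-j}{J_N-j}=1-4\varepsilon^2+O(1/N).$$
For $n=L/2+uw$ with $u$ bounded, (8) now gives
$$v(n)=-8\varepsilon^2(J_{L/2}-j)\,w\,(u+o(1))=-\frac{\varepsilon}{2w}(u+o(1)),\qquad\sigma^2(n)\sim\varepsilon.$$
The preceding argument applies with length scale $w$ and $S=2w^2/\varepsilon$.

*Theorem 2(b).* Put $x_*=1/(2\kappa)$. If $\kappa<\infty$ and $0<x<x_*$, then (8) gives $v(xL)>0$ and
$$\sigma^2(xL)/v(xL)=L^{1/2+\kappa x+o(1)}=o(L).$$
By Lemma 6 and symmetry, every limit law $\Pi$ of $X/L$ is supported on $[x_*,1-x_*]$. For $\kappa=\infty$ this follows from Proposition 4. The case $\kappa=1$ is now settled, so let $\kappa>1$.

For $n/L$ in compact subsets of $(x_*,1-x_*)$, equation (8) gives
$$\sigma^2(n)\sim\sigma^2:=\frac{(1-\delta)(1-2\delta)}{2\delta},\qquad v(n)=o(\sigma^2/L).$$
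Lemma 7 with $\theta=0$ gives the Brownian limit. It remains to identify $\Pi$, including any mass at the endpoints.

Let $\psi$ be smooth on $[x_*,1-x_*]$ with positive integral. We can choose $x_1\in(x_*,1/2)$ and a smooth $f$ with bounded derivatives, such that $f''=\psi$ on that interval, $f'\le0$ on $(-\infty,x_1]$, and $f'\ge0$ on $[1-x_1,\infty)$.

Fix $x_*<x_0<x'<x_1$. Take cuts $n_-=x_0L$ and $n_+=(1-x_0)L$, with $\ell=L$ and $T=\omega L^2/\sigma^2$. The variables $\zeta_\pm$ of (11) are independent of $u_0=X_0/L$. They are $o(1)$ w.o.p., with mean $o(\omega)$ and second moment $\omega(1+o(1))$. Write $u_T=X_T/L$. Lemma 5 gives three cases.

- If $u_0\le x'$, then $u_0+\zeta_+\le u_T\le x_1$, so $f(u_T)\le f(u_0+\zeta_+)$.
- If $u_0\ge1-x'$, then likewise $f(u_T)\le f(u_0+\zeta_-)$.
- Otherwise $\zeta_+\le u_T-u_0\le\zeta_-$, so $f(u_T)\le f(u_0+\zeta_+)+C(\zeta_--\zeta_+)$.

Taylor expansion and stationarity give $0\le\frac\omega2\langle f''(u_0)\rangle+o(\omega)$. Hence $\int\psi\,d\Pi\ge0$. Apply this to $\pm\psi_0+c$, where $\psi_0$ has integral zero, and let $c\downarrow0$. Then $\int\psi_0\,d\Pi=0$, so $\Pi$ is uniform.

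*From $X$ to $R$.* The law of $R$ is proportional to the mean number of reactions at each bond during the time interval $[0,L]$. By (9), these reactions lie within $O(r)$ of $X_0$. Their number is at most the increase of $\min h$, which is $jL+O(r)$. It equals that increase unless $X_0$ is within $O(r)$ of a boundary, and we have shown that this has vanishing probability. So $R$ and $X$ have the same limit law and limiting variance on the scales considered. This proves Theorem 1(a,b) and Theorem 2. ∎

**Relaxation Time.** We prove Theorem 1(c) in three steps.

*The initial transient.* Put $n=3L/4$. We claim that w.o.p. no $B$ reaches site $n+1$ before time $t_0$. By the particle order, it suffices to start from a stationary $A$-process configuration of size $L$, with $h_0(0)=0$.

Suppose a $B$ first arrives at time $t'\le t_0$. The clock estimate in (F5) gives $t'\ge(L-n)/4$. Lemmas 1 and 2, with sizes $n$ and $L$, give $\hat h_t(n)=-n/2+O(r)$ up to $t'$. By the mirror of (F3), also $\hat h_t(L)\le-n/2+O(r)$. Then (F5) on $[n,L]$ gives $\mu_{t'}\le-n/2-cL$. But bond $n$ is a minimiser at time $t'$, which is a contradiction. Thus $X_{t_0}\ge3L/4-O(r)$.

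Now fix a small $\chi>0$ and put $u_k=\chi(1-\chi)^kL$. Let $\tau_k$ be the first time after $t_0$ at which $X\le L/2+u_k$.

*Lower bound.* Consider the levels $u_k\ge L^{3/4}\ln^7L$, with cuts at $L/2+u_k+Cr$. Up to time $L^2\ln^2L$, the corresponding martingales are $o(u_k)$ by (6). Apply (10) from the last time before $\tau_{k+1}$ at which $X>L/2+u_k$. With (12), this gives
$$\tau_{k+1}-\tau_k\ge\chi(1-\chi)L^2/\theta,$$
unless $\tau_{k+1}$ already exceeds $L^2\ln^2L$. There are $(\frac14+o(1))\ln L/|\ln(1-\chi)|$ such levels, and by (9) all are passed before $\tau$. Hence w.o.p. $\tau\ge(1-O(\chi))L^2\ln L/(4\theta)$.

*Upper bound.* At time $\tau_k$ make a fresh cut at $n=L/2+u_{k+1}-Cr$, and put $T=\chi(1+3\chi)L^2/\theta$. If $\tau_{k+1}>\tau_k+T$, then the reverse of (10), with (12), forces $M^n_T\ge\chi^2u_k$. By Chebyshev's inequality this has probability at most $C_\chi L^{3/2}/u_k^2$.

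Sum over the levels $u_k\ge\Lambda L^{3/4}$, where $\Lambda$ is a large constant. With probability at least $1-C_\chi/\Lambda^2-o(1)$, the front reaches $L/2+\Lambda L^{3/4}$ by time
$$\tau_0+(1+O(\chi))L^2\ln L/(4\theta).$$
One cut at $L/2+u_0-Cr$ shows in the same way that $\tau_0=O(L^2)$ w.o.p. By Lemma 7, the further time needed to reach $L/2-L^{3/4}$ is $O(L^2)$ in probability. By (9), a $B$ has then crossed the centre. Letting $\Lambda\to\infty$ and then $\chi\to0$ proves convergence in probability.

Finally, the initial state is maximal in the particle order, so $\Pr(\tau>kt)\le\Pr(\tau>t)^k$. This gives uniform integrability, and hence convergence in mean. ∎

## 7. Discussion

In the localised phase the shorter domain carries the larger current, which restores the front at rate $\theta/L^2$. The current noise has strength $\Gamma L^{-1/2}$, and the balance of the two gives $w_\infty^2\propto L^{3/2}$. Below $\delta=1/2$ the correction to the current decays exponentially with the domain size. It still confines the front until $\varepsilon^2L$ is of order $\ln L$, which explains the window in Theorem 2.

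For $t$ of order $L^2$, Theorem 1 and the third moment bound give the steady state displacement
$$\langle(X_t-X_0)^2\rangle\sim2w_\infty^2\big(1-e^{-\theta t/L^2}\big).$$
A scaling form $L^{3/4}f(t/L^{9/4})$ with $f(u)\propto u^{1/3}$ at small $u$ would allow a displacement of only $L^{2/3}$ at such times. It therefore cannot hold asymptotically in this model.

A heuristic argument suggests why $9/4$ appears. The KPZ growth $t^{1/3}$ should last only until $t\asymp L^{3/2}$, when each domain has relaxed, and then give way to diffusive growth $t^{1/2}L^{-1/4}$. Extrapolating the first regime all the way to the width $L^{3/4}$ produces the time $L^{9/4}$. The logarithm in Theorem 1(c) also raises the apparent exponent at finite $L$.

We expect the same mechanism to govern the walls studied in [4], but our proof does not cover that setting. Nor does it cover $\lambda<1$, where the coupling is no longer monotone. In particular, we have not determined whether the localised phase extends below $\lambda=1$.

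## Appendix: The Current and its Variance

Let $y=2+2\cos\phi$ and $Q_n=\langle W|(D+E)^N|n\rangle$, and let $q_n$ be the same quantity for $N-1$ sites. Then $Q_n=q_{n-1}+2q_n+q_{n+1}$, $Q_1=Z_N$ and $q_1=Z_{N-1}$. For $a<1$ the sine transform gives
$$Q_n=\frac2\pi\int_0^\pi\frac{y^N\sin\phi\,\sin n\phi}{1-2a\cos\phi+a^2}\,d\phi. \tag{13}$$
We show that
$$\Delta_N=\frac{2(J_NI_{2N}-I_{2N-1})}{Z_N^2},\qquad I_k=\frac4\pi\int_0^\pi\frac{y^k\sin^4\phi\;d\phi}{(1-2a\cos\phi+a^2)^2}. \tag{14}$$
This is the second cumulant of [9] at unit exit rate.

**Derivation.** Put $m(\xi,\xi^*)=\max_{0\le x\le N}\sum_{i>x}(1-\xi_i-\xi_i^*)$, and let $\bar m(\xi)$ be its average over a stationary $\xi^*$. In Lemma 2, $\Phi=g(N)-\bar m(\xi)$, so the generator sends $\bar m$ to $\xi_N-J_N$.

Expand the squared jumps of $\Phi$. In the steady state, the squared jumps of $\bar m$ accumulate at mean rate $-2\langle\bar m\,(\xi_N-J_N)\rangle$. Since $D|1\rangle=|1\rangle$, the state just after an exit is $\xi'0$, with $\xi'$ stationary on $N-1$ sites. Hence
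$$\Delta_N=J_N\big[1+2\langle m(\xi,\xi^*)\rangle-2\langle m(\xi'0,\xi^*)\rangle\big]. \tag{15}$$

Weight $\xi$ and $\xi^*$ using the right vectors $|u\rangle$ and $|w\rangle$. Read from right to left, their path expansions form four walks with steps $0$ or $1$. The middle two have steps $\xi_i$ and $1-\xi_i^*$. If the initial gaps are $u,v,w$, the walks never meet exactly when both paths avoid $0$ and $m<v$. The weight of this event is the Pfaffian (compare [13])
$$Q_uQ_w-Q_{u+v}Q_{v+w}+Q_{u+v+w}Q_v .$$
Indeed, each product obeys the recursion in $N$ for four free walks. The sum vanishes when a gap is zero, and it equals $a^{u+w-2}$ at $N=0$.

Next, $m(\xi'0,\xi^*)$ is $1-\xi_N^*$ plus the same maximum on the first $N-1$ sites. On those sites $\xi^*$ has right vector $2|1\rangle+|2\rangle$. Summing tail probabilities gives
$$\langle m(\xi,\xi^*)\rangle=\frac1{Z_N^2}\sum_{v\ge1}(Q_{v+1}^2-Q_vQ_{v+2}),\qquad\langle m(\xi'0,\xi^*)\rangle=1-J_N+\frac{2\Sigma_1+\Sigma_2}{Z_{N-1}Z_N}.$$
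Here, by Parseval's identity for the odd extension of $q_n$,
$$\Sigma_1=\sum_{v\ge1}(q_{v+1}^2-q_vq_{v+2})=I_{2N-2}-\tfrac32q_1^2,$$
$$\Sigma_2=\sum_{v\ge1}(q_{v+1}q_{v+2}-q_vq_{v+3})=I_{2N-1}-2I_{2N-2}-2q_1q_2 .$$
The two averages are therefore $I_{2N}/Z_N^2-3/2$ and $I_{2N-1}/(Z_{N-1}Z_N)-1$. Substitution in (15) gives (14). Equations (13) and (14) extend to $a=1$ by continuity.

**Proof of (7).** Put $\phi=x/\sqrt N$, so that $1/y=\frac14+x^2/(16N)+\dots$. The integrand of $Z_N$ becomes proportional to $x^ke^{-x^2/4}$, with $k=2$ for $a<1$ and $k=0$ for $a=1$. Laplace's method gives $J_N=\frac14+\frac{k+1}{8N}+O(N^{-2})$ and
$$\sqrt N\Delta_N\to\frac\pi8\,\frac{\int_0^\infty x^{2k}(2k+2-x^2)e^{-x^2/2}dx}{\big(\int_0^\infty x^ke^{-x^2/4}dx\big)^2}.$$
For $k=2$ this equals $3\sqrt{2\pi}/64$, in agreement with [8]. For $k=0$ it equals $\sqrt{2\pi}/16$.

**Proof of (8).** We have $P_\infty=1-a^{-2}=2\varepsilon/(1-\delta)^2$ and $P_N-P_\infty=O(N^{-1/2})=o(\varepsilon)$. The first part of (8) now follows from (3) and Stirling's formula.

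Both $\Delta_N$ and $Z_N$ are rational in $a$, so (14) may be continued to $a>1$. The poles at $e^{i\phi}=a^{\pm1}$ cross the unit circle, and their residues add to $Z_N^2\Delta_N$ the term
$$\frac1{a^2}\frac{d}{dy}\Big[y^{2N}(y^2-4y)^{3/2}\Big(J_N-\frac1y\Big)\Big]_{y=1/j}.$$
After division by $Z_N^2\sim j^{-2N}(1-a^{-2})^2$, this is asymptotic to
$$2\varepsilon j\,\big[1+O\big((J_N-j)(N+\varepsilon^{-2})\big)\big]\sim2\varepsilon j.$$
In the remaining integral use $\sin^2\phi\le1-2a\cos\phi+a^2$ and $|J_N-1/y|\le C(\varepsilon^2+\phi^2/y)$. The integral is $O(16^N\varepsilon^2N^{-1/2})$, so it contributes $O(N^{-1/2})=o(\varepsilon)$ to $\Delta_N$. ∎
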